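\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Zl}{\Z^2_{(\ell)}}
\newcommand{\Li}{\operatorname{Li}_2}

\title[The free path length in a honeycomb]
{A short proof of the limiting law for \\ the free path length in a honeycomb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an integer $\ell\geqslant 2$ and place a disc of radius $\eps$ at each
point $(q,a)\in\Z^2$ with $q\not\equiv a\pmod{\ell}$. Boca and Gologan
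determined the limiting distribution, as $\eps\to 0^+$, of $\eps$ times the
distance that a ray from the origin travels before it meets a disc. We give a
short proof of their theorem, with smaller error terms. In the Farey
dissection whose order is the distance to be traveled, a single lattice point
decides whether the ray is stopped. The theorem then follows from one
summation formula for monotone functions and two elementary integrals. The
same argument covers the billiards with corner pockets in a regular hexagon
and in a square, for trajectories starting at the center.
\end{abstract}

\maketitle

\section{Introduction}

The free path length of the periodic Lorentz gas with small scatterers has
been studied by means of Farey fractions and Kloosterman sums
\cite{BGZ1,BGZ2,BZ,BU}, and by means of flows on homogeneous spaces
\cite{MS}. Boca and Gologan \cite{BG} considered trajectories from the origin
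after the scatterers on a sublattice have been deleted, a setting which
includes the honeycomb. The purpose of this note is to give a short proof of
their main theorem. Random initial positions, treated for the honeycomb in
\cite{B}, are not considered here.

Fix an integer $\ell\geqslant 2$ and put
\[
\Zl=\{(q,a)\in\Z^2: q\not\equiv a\ (\mathrm{mod}\ \ell)\}.
\]
For $0<\eps<\frac12$, the \emph{scatterers} are the closed discs of radius
$\eps$ with centers in $\Zl$. The \emph{free path length}
$\tau_{\ell,\eps}(\omega)\in(0,\infty]$ is the first time $\tau>0$ at which
$\tau e^{i\omega}$ lies in a scatterer. Writing $|\cdot|$ for Lebesgue
measure, we are interested in the repartition function
\[
\PP_{\ell,\eps}(\lambda)=\frac1{2\pi}\,
\big|\{\omega\in[0,2\pi):\tau_{\ell,\eps}(\omega)>\lambda/\eps\}\big|.
\]
If vertical segments of length $2\eps$ are used in place of discs, the
corresponding objects are the \emph{horizontal free path length}
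\[
q_{\ell,\eps}(\omega)=\inf\{q>0: |q\tan\omega-a|\leqslant\eps
\text{ for some $a$ with }(q,a)\in\Zl\}
\]
and, for an interval $I\subseteq[0,1]$ of slopes,
\[
\GG_{\ell,I,\eps}(\lambda)=
\big|\{\omega\in\arctan I: q_{\ell,\eps}(\omega)>\lambda/\eps\}\big|.
\]

Let $\varphi$ be Euler's function and $\Li(x)=\sum_{n\geqslant1}x^n/n^2$. For
$k\geqslant 1$ set
\[
C(k)=\frac{\varphi(k)}{k}\prod_{p\nmid k}\Big(1-\frac1{p^2}\Big),
\qquad\text{and}\qquad
A(\ell)=\frac1{\zeta(2)}-\frac{2C(\ell)}{\ell}.
\]
In particular $C(1)=1/\zeta(2)$. The limiting repartition function is
\begin{equation}\label{G}
G_\ell(\lambda)=
\begin{cases}
1-\big(\frac1{\zeta(2)}+A(\ell)\big)\lambda
 &\text{if }0<\lambda\leqslant\frac12,\\[3pt]
1-\frac{\lambda}{\zeta(2)}+A(\ell)H_2(\lambda)
 &\text{if }\frac12\leqslant\lambda\leqslant1,\\[3pt]
\frac{2C(\ell)}{\ell}\,H_3(\lambda)&\text{if }\lambda\geqslant1,
\end{cases}
\end{equation}
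where, with the values at $\lambda=1$ defined by continuity,
\begin{align*}
H_2(\lambda)&=3\lambda-2+\zeta(2)-(\ln\lambda)^2
 +2(1-\lambda)\ln\Big(\frac1\lambda-1\Big)-2\Li(\lambda),\\
H_3(\lambda)&=\Li\Big(\frac1\lambda\Big)
 -(\lambda-1)\ln\Big(1-\frac1\lambda\Big)-1.
\end{align*}

\begin{theorem}\label{T1}
Let $\lambda,\delta>0$ and let $\eps\to0^+$.

{\em (i)} Uniformly over all intervals $I\subseteq[0,1]$,
\[
\GG_{\ell,I,\eps}(\lambda)=c_I\,G_\ell(\lambda)
+O_{\delta,\lambda,\ell}\big(\eps^{\frac12-\delta}\big),
\qquad\text{where } c_I=\int_I\frac{dx}{1+x^2}.
\]

{\em (ii)} One has
\[
\PP_{\ell,\eps}(\lambda)=G_\ell(\lambda)
+O_{\delta,\lambda,\ell}\big(\eps^{\frac14-\delta}\big).
\]
\end{theorem}

This contains \cite[Theorem 1]{BG}. There part (i) is proved for
$|I|\asymp\eps^c$ with the exponent $\min\{c+c_1,\frac12-2c_1\}-\delta$, where
$c,c_1\in(0,1)$, and this is always less than $\frac12-\delta$. Part (ii)
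appears there with the exponent $\frac18-\delta$. (The arXiv version prints
$\frac18+\delta$, which we read as a misprint in view of Theorems 2 and 3 and
Section 5 of that paper.)

The problem originates in billiards, whose unfoldings lead to linear images of
$\Zl$. These need no additional work. For $M\in GL_2(\R)$, define
$\PP^M_{\ell,\eps}$ in the same way as $\PP_{\ell,\eps}$, using discs of radius
$\eps$ with centers in $M\Zl$.

\begin{theorem}\label{T2}
For all $\lambda,\delta>0$, as $\eps\to0^+$,
\[
\PP^M_{\ell,\eps}(\lambda)=G_\ell\Big(\frac{\lambda}{|\det M|}\Big)
+O_{\delta,\lambda,\ell,M}\big(\eps^{\frac14-\delta}\big).
\]
\end{theorem}

Consider a billiard in a regular hexagon of side $1$, with pockets of radius
$\eps$ at the corners and trajectories starting at the center. Unfolding
carries the corners to the honeycomb $M\Z^2_{(3)}$, where
$M(q,a)=(q+\frac a2,\frac{a\sqrt3}{2})$. The limiting repartition function is
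therefore $G_3(2\lambda/\sqrt3)$, as in \cite[Theorem 2]{BG}. For the unit
square one takes $\ell=2$ and $M(q,a)=(\frac{q+a}2,\frac{q-a}2)$, and the limit
is $G_2(2\lambda)$. (Theorem 3 in the arXiv version of \cite{BG} has
$G_2(\lambda/\sqrt2)$. The dilation by $\sqrt2$ that it uses multiplies both
$\eps$ and the path length by $\sqrt2$, which gives $2\lambda$.)

The proof in \cite{BG} works with Farey fractions of order $[1/\eps]$. A ray
that passes a deleted scatterer then has to be followed along an infinite
chain of mediants. These rays are counted separately in three ranges of
$\lambda$, and the remaining rays give rise to nine more sums, some of them
with modulus $\ell q$. We use the order $X=\lambda/\eps$ instead and cut each
Farey interval at its mediant. On each piece one lattice point decides the
outcome (Lemma~\ref{L1}), and the congruence condition involves only the
fraction to which the piece is attached. The resulting summands are bounded
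and monotone, so one summation formula (Proposition~\ref{P1}) serves for all
$\lambda$.

Several ingredients are not new. Without congruence conditions, the use of the
Farey series of order $X$ to study $\min_{0<n\leqslant X}\operatorname{dist}(nx,\Z)$
goes back to Friedman and Niven \cite{FN} and Kesten \cite{K}. Our observation
is that this approach survives the deletion of a sublattice. Counting Farey
neighbors by Kloosterman sums, and passing from segments to discs on short
intervals of slopes, are the methods of \cite{BCZ,BGZ1,BGZ2,BG}.
Lemmas~\ref{L2} and \ref{L3} are standard, and we include their proofs. The
only deep result we use is Weil's bound \eqref{Weil}, on which \cite{BG} also
relies.

\section{The contribution of a Farey fraction to the horizontal free path}

For real $X\geqslant1$ and $\eta>0$, let
\[
E(X,\eta)=\{x\in\R:|nx-m|>\eta\text{ for all }(n,m)\in\Zl
\text{ with }0<n\leqslant X\}.
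\]
This set shrinks when $X$ or $\eta$ increases, and $q_{\ell,\eps}(\omega)>X$
if and only if $\tan\omega\in E(X,\eps)$.

Let $\FF_X$ be the set of all reduced fractions $\gamma=a/q$ with $a\in\Z$ and
$1\leqslant q\leqslant X$. The left and right neighbors $a_-/q_-$ and $a_+/q_+$
of $\gamma$ in $\FF_X$ satisfy \cite[Chapter III]{HW}
\begin{equation}\label{Farey}
a_\pm q-aq_\pm=\pm1,\qquad X-q<q_\pm\leqslant X.
\end{equation}
Let $J_\pm(\gamma)$ be the interval between $\gamma$ and the mediant
$(a+a_\pm)/(q+q_\pm)$. These intervals tile $\R$, and their lengths are
$1/(q(q+q_\pm))<1/X$.

\begin{lemma}\label{L1}
Fix a sign and write $(q',a')=(q_\pm,a_\pm)$. For $x\in J_\pm(\gamma)$ put
$s=|qx-a|$ and $s'=|q'x-a'|$. Then $q's+qs'=1$, and
\[
\min\{|nx-m|:(n,m)\in\Zl,\ 0<n\leqslant X\}=
\begin{cases}
s&\text{if }\ell\nmid q-a,\\
s'&\text{if }\ell\mid q-a.
\end{cases}
\]
\end{lemma}

\begin{proof}
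Since $(qx-a)(q'x-a')\leqslant0$, we have $q's+qs'=|a'q-aq'|=1$. On
$J_\pm(\gamma)$ we have $s\leqslant1/(q+q')$, and hence $s\leqslant s'$.

By \eqref{Farey}, any $(n,m)\in\Z^2$ equals $i(q,a)+j(q',a')$ with $i,j\in\Z$.
If $0<n\leqslant X$, then $(i,j)\neq(0,0)$, and $ij\leqslant0$ because
$q+q'>X$. So there is no cancellation in $nx-m=i(qx-a)+j(q'x-a')$, that is,
\[
|nx-m|=|i|s+|j|s'.
\]
This is at least $s$. If $\ell\nmid q-a$, the value $s$ is attained at
$(q,a)\in\Zl$. If $\ell\mid q-a$, then $(n,m)\in\Zl$ forces $j\neq0$, so
$|nx-m|\geqslant s'$. The value $s'$ is attained at $(q',a')$, which lies in
$\Zl$ because $q'(q-a)-q(q'-a')=\pm1$.
\end{proof}

Write $y_+=\max\{y,0\}$. Given $\lambda>0$, define for $0<u\leqslant1$ and
$0\leqslant t<1$
\begin{equation}\label{f}
f_0(u,t)=\Big(\frac1{u+v}-\lambda\Big)_+,\qquad
f_1(u,t)=\min\Big\{\frac1{u+v},\frac{(1-\lambda u)_+}{v}\Big\},
\end{equation}
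where $v=1-tu$. Both functions take values in $[0,1]$, and both are
non-decreasing in $t$ and non-increasing in $u$. The only point to check is
the dependence on $u$ of the entry $(1-\lambda u)_+/(1-tu)$. For
$t\leqslant\lambda$ this entry is non-increasing. For $t>\lambda$ it is at
least $1$, so it does not affect the minimum.

Put $t_\pm(\gamma)=(X-q_\pm)/q$, which lies in $[0,1)$ by \eqref{Farey}.

\begin{corollary}\label{C1}
Let $\lambda=\eta X$. Put $i=1$ if $\ell\mid q-a$, and $i=0$ otherwise. Then
\[
|E(X,\eta)\cap J_\pm(\gamma)|
=\frac1{qX}\,f_i\Big(\frac qX,t_\pm(\gamma)\Big).
\]
\end{corollary}

\begin{proof}
Parametrize $J_\pm(\gamma)$ by $s\in[0,1/(q+q')]$, so that $|dx|=ds/q$. By
Lemma~\ref{L1}, the condition $x\in E(X,\eta)$ reads $s>\eta$ when $i=0$, and
$s<(1-\eta q)/q'$ when $i=1$. At $(u,t)=(q/X,t_\pm(\gamma))$ we have $v=q'/X$,
and the formula follows.
\end{proof}

\section{Sums over Farey fractions $a/q$ with $k\mid q-a$}

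We pass from intervals to weights by the following remark. Suppose that $\psi$
maps an interval into $[0,1]$ and that every set $\{\psi>y\}$ is an interval,
as happens when $\psi$ is monotone. Since
$\psi=\int_0^1\mathbf 1_{\{\psi>y\}}\,dy$, any two finite measures satisfy
\begin{equation}\label{layer}
\Big|\int\psi\,d\nu_1-\int\psi\,d\nu_2\Big|
\leqslant\sup_{K\text{ interval}}|\nu_1(K)-\nu_2(K)|.
\end{equation}

Let $e(x)=e^{2\pi ix}$, let $\bar y$ be the inverse of $y$ modulo $q$, and let
$\sigma_0(q)$ be the number of divisors of $q$. Weil's bound for Kloosterman
sums \cite{W,E} (see \cite[Corollary 11.12]{IK}) states that, for all
$m,n\in\Z$ and $q\geqslant1$,
\begin{equation}\label{Weil}
S(m,n;q):=\sum_{\substack{y\bmod q\\ \gcd(y,q)=1}}
e\Big(\frac{my+n\bar y}{q}\Big)
\quad\text{satisfies}\quad
|S(m,n;q)|\leqslant\sigma_0(q)\gcd(m,n,q)^{\frac12}q^{\frac12}.
\end{equation}

\begin{lemma}\label{L2}
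Let $\gcd(h,q)=1$ and let $\II,\JJ$ be intervals of length at most $2q$. The
number of integer pairs $(b,r)\in\II\times\JJ$ with $br\equiv h\pmod q$ is
\[
\frac{\varphi(q)}{q^2}\,|\II|\,|\JJ|+O_\delta\big(q^{\frac12+\delta}\big).
\]
\end{lemma}

\begin{proof}
By orthogonality of additive characters, this number equals
\[
\frac1{q^2}\sum_{-q/2<m,n\leqslant q/2}S(m,hn;q)
\sum_{b\in\II}e\Big(-\frac{mb}q\Big)\sum_{r\in\JJ}e\Big(-\frac{nr}q\Big).
\]
The term $m=n=0$ gives the main term up to $O(1)$. The two geometric sums are
$\ll q/(1+|m|)$ and $\ll q/(1+|n|)$. By \eqref{Weil}, the terms with $m\neq0$
contribute
\[
\ll\sigma_0(q)\,q^{\frac12}\ln(2q)\sum_{m=1}^q\frac{\gcd(m,q)}{m}
\ll\sigma_0(q)^2q^{\frac12}\ln^2(2q)\ll_\delta q^{\frac12+\delta}.
\]
The terms with $n\neq0$ are bounded in the same way.
\end{proof}

\begin{lemma}\label{L3}
For $k\geqslant1$, $X\geqslant 1$ and $0\leqslant y\leqslant X$,
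\[
\sum_{\substack{q\leqslant y\\ \gcd(q,k)=1}}\frac{\varphi(q)}q
=C(k)\,y+O_k(\ln 2X).
\]
\end{lemma}

\begin{proof}
Since $\varphi(q)/q=\sum_{d\mid q}\mu(d)/d$, the sum equals
\[
\sum_{\substack{d\leqslant X\\ \gcd(d,k)=1}}\frac{\mu(d)}d
\Big(\frac{\varphi(k)}k\cdot\frac yd+O_k(1)\Big).
\]
Extending the main term to all $d$ coprime to $k$ costs $O(1)$ and gives
$C(k)y$.
\end{proof}

\begin{proposition}\label{P1}
Let $f:(0,1]\times[0,1)\to[0,1]$ be non-increasing in the first variable and
non-decreasing in the second. For $k\geqslant1$, any interval
$I\subseteq[-1,1]$ and either sign,
\[
\sum_{\substack{\gamma=a/q\in\FF_X\cap I\\ k\mid q-a}}
\frac1{qX}\,f\Big(\frac qX,t_\pm(\gamma)\Big)
=\frac{C(k)}k\,|I|\int_0^1\!\!\int_0^1f(u,t)\,dt\,du
+O_{\delta,k}\big(X^{-\frac12+\delta}\big).
\]
\end{proposition}

\begin{proof}
Only denominators $q$ coprime to $k$ occur. Fix such a $q\leqslant X$ and an
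interval $K\subseteq[0,1)$, and write $a=q+kb$ and $r=q_\pm$. By
\eqref{Farey}, $q_\pm$ is the unique integer $r\in(X-q,X]$ with
$ar\equiv\mp1\pmod q$, and this congruence forces $\gcd(a,q)=1$. So the
fractions in the sum that have denominator $q$ and $t_\pm(\gamma)\in K$
correspond bijectively to the integer pairs
\[
b\in\frac qk(I-1),\qquad r\in X-qK,\qquad br\equiv\mp\bar k\pmod q.
\]
By Lemma~\ref{L2} there are $\varphi(q)|I||K|/k+O_\delta(q^{1/2+\delta})$ of
them. Apply \eqref{layer} to $f(q/X,\cdot)$, divide by $qX$, and sum over $q$.
The sum in the statement becomes
\[
\frac{|I|}{k}\sum_{\substack{q\leqslant X\\ \gcd(q,k)=1}}
\frac{\varphi(q)}{qX}\,W\Big(\frac qX\Big)
+O_\delta\Big(\frac1X\sum_{q\leqslant X}q^{-\frac12+\delta}\Big),
\qquad W(u)=\int_0^1f(u,t)\,dt.
\]
The error is $O_\delta(X^{-1/2+\delta})$. The function $W$ is non-increasing
with values in $[0,1]$. Hence Lemma~\ref{L3} and \eqref{layer} show that the
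sum in the main term is $C(k)\int_0^1W+O_k(X^{-1}\ln2X)$.
\end{proof}

\section{End of the proof of Theorem \ref{T1} (i)}

\begin{proposition}\label{P2}
The function $G_\ell$ is Lipschitz on $(0,\infty)$. For all $X\geqslant1$,
$\eta>0$ and all intervals $I\subseteq[-1,1]$,
\[
|E(X,\eta)\cap I|=|I|\,G_\ell(\eta X)
+O_{\delta,\ell}\big(X^{-\frac12+\delta}\big).
\]
\end{proposition}

\begin{proof}
Put $\lambda=\eta X$. The union of the intervals $J_\pm(\gamma)$ with
$\gamma\in\FF_X\cap I$ differs from $I$ only within distance $1/X$ of the
endpoints of $I$. Sum Corollary~\ref{C1} over these intervals, using
Proposition~\ref{P1} with $k=1$ for $f_0$, and with $k=\ell$ for $f_1$ and
$f_0$. Up to $O_{\delta,\ell}(X^{-1/2+\delta})$, we find that
$|E(X,\eta)\cap I|$ equals
\begin{equation}\label{main}
2|I|\Big(\frac1{\zeta(2)}\iint f_0+\frac{C(\ell)}\ell\iint(f_1-f_0)\Big)
=|I|\Big(A(\ell)B(\lambda)+\frac{2C(\ell)}\ell D(\lambda)\Big),
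\end{equation}
where $B(\lambda)=2\iint f_0$ and $D(\lambda)=\iint(f_0+f_1)$.

To evaluate these integrals, use $u$ and $v=1-tu$ as variables. The domain
becomes $\TT=\{(u,v)\in(0,1]^2:u+v>1\}$, and $du\,dt$ becomes $du\,dv/u$.
Substituting $y=u+v-1$ and integrating over $u\in[y,1]$ gives
\begin{equation}\label{B}
B(\lambda)=2\int_0^1\Big(\frac1{1+y}-\lambda\Big)_+\ln\frac1y\,dy.
\end{equation}
Since $f_0$ is symmetric in $u$ and $v$, we may replace $f_0/u$ by $f_0/v$ in
the integral for $D$. Now
\[
\frac{f_0}v+\frac{f_1}u=\frac{(1-\lambda u)_+}{uv}.
\]
Indeed, if $\lambda(u+v)\leqslant1$ then $f_1=1/(u+v)=f_0+\lambda$, and
otherwise $f_0=0$ and $f_1=(1-\lambda u)_+/v$. Integrating over $v$ yields
\begin{equation}\label{D}
D(\lambda)=\int_0^1\frac{(1-\lambda u)_+}{u}\,\ln\frac1{1-u}\,du=
\begin{cases}
\zeta(2)-\lambda&\text{if }\lambda\leqslant1,\\
H_3(\lambda)&\text{if }\lambda\geqslant1.
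\end{cases}
\end{equation}
Here we used $\int_0^y\ln\frac1{1-u}\,\frac{du}u=\Li(y)$ and
$\int_0^y\ln\frac1{1-u}\,du=y+(1-y)\ln(1-y)$, with $y=\min\{1,1/\lambda\}$.

From \eqref{B} we see that $B(\lambda)=0$ for $\lambda\geqslant1$. Since
$\int_0^1\ln\frac1y\,\frac{dy}{1+y}=\frac12\zeta(2)$, we also have
$B(\lambda)=\zeta(2)-2\lambda$ for $\lambda\leqslant\frac12$. For
$\frac12<\lambda<1$ put $z=\frac1\lambda-1$. Then
\[
B'(\lambda)=2\int_0^z\ln y\,dy=2z\ln z-2z=H_2'(\lambda)-1.
\]
As $B(1)=0$ and $H_2(1)=1-\zeta(2)$, it follows that
$B(\lambda)=\zeta(2)-\lambda+H_2(\lambda)$ on $[\frac12,1]$.

Insert these values in \eqref{main} and use
$A(\ell)+2C(\ell)/\ell=1/\zeta(2)$. The result is $|I|\,G_\ell(\lambda)$, with
$G_\ell$ as in \eqref{G}. Finally, the integrals in \eqref{B} and \eqref{D}
show that $B$ and $D$ are Lipschitz, with constants $2$ and $1$.
\end{proof}

Now take $X=\lambda/\eps$ and $\eta=\eps$. By Proposition~\ref{P2} and
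\eqref{layer}, applied on $I$ to $\psi(x)=1/(1+x^2)$,
\[
\GG_{\ell,I,\eps}(\lambda)=\int_{E(\lambda/\eps,\eps)\cap I}\frac{dx}{1+x^2}
=c_I\,G_\ell(\lambda)+O_{\delta,\lambda,\ell}\big(\eps^{\frac12-\delta}\big).
\]
This proves Theorem~\ref{T1} (i).

\section{The passage from vertical segments to discs}

We prove Theorem~\ref{T2}, of which Theorem~\ref{T1} (ii) is the case
$M=\mathrm{Id}$. Implied constants may depend on $\delta,\lambda,\ell$ and $M$.
Put $\Delta=|\det M|$ and $T=\lambda/\eps$.

The four maps $R:(q,a)\mapsto\pm(q,a),\pm(a,q)$ preserve $\Zl$, and the images
of the sector $\{|a|\leqslant q\}$ under them tile the plane. Replacing $M$ by
$MR$, we may therefore restrict attention to the directions
\[
e^{i\omega}=\frac{M(1,x)}{\rho(x)},\qquad \rho(x)=\|M(1,x)\|,\qquad
-1\leqslant x\leqslant1.
\]
In the variable $x$, angular measure is $d\nu=\Delta\rho(x)^{-2}dx$. The
function $\rho$ is positive, Lipschitz and convex, so the sets
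$\{\rho^{-2}>y\}$ are intervals. Hence Proposition~\ref{P2} and \eqref{layer}
give, for every interval $I\subseteq[-1,1]$,
\begin{equation}\label{nu}
\nu(E(X,\eta)\cap I)=\nu(I)\,G_\ell(\eta X)+O\big(X^{-\frac12+\delta}\big).
\end{equation}

Let $(q,a)\in\Zl$ and write $\rho=\rho(x)$. The line $\R e^{i\omega}$ meets the
disc centered at $M(q,a)$ exactly when $|qx-a|\leqslant\eps\rho/\Delta$. Assume
that $\eps\|M^{-1}\|<\frac12$. If $\tau e^{i\omega}$ lies in that disc, then
\[
|\tau/\rho-q|<\tfrac12\qquad\text{and}\qquad|x\tau/\rho-a|<\tfrac12.
\]
Here $q=0$ would force $a=0$, which is excluded. So $\tau>0$ if and only if
$q\geqslant1$. The free path length $\tau(x)$ in the direction $\omega$
therefore satisfies
\[
x\in E\Big(\frac T\rho+1,\frac{\eps\rho}\Delta\Big)
\ \Longrightarrow\ \tau(x)>T\ \Longrightarrow\
x\in E\Big(\frac T\rho-1,\frac{\eps\rho}\Delta\Big).
\]

Divide $[-1,1]$ into $N=\lceil\eps^{-1/4}\rceil$ intervals of equal length. On
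one of them, say $I$, let $\rho_-$ and $\rho_+$ be the minimum and the maximum
of $\rho$, so that $\rho_+/\rho_-=1+O(1/N)$. By the monotonicity of $E$,
\[
E\Big(\frac T{\rho_-}+1,\frac{\eps\rho_+}\Delta\Big)\cap I
\ \subseteq\ \{x\in I:\tau(x)>T\}\ \subseteq\
E\Big(\frac T{\rho_+}-1,\frac{\eps\rho_-}\Delta\Big)\cap I.
\]
Both outer sets have the form $E(X,\eta)\cap I$ with $X\asymp1/\eps$ and
$\eta X=\lambda/\Delta+O(1/N)$. Since $G_\ell$ is Lipschitz and
$\nu(I)\ll1/N$, formula \eqref{nu} yields
\[
\nu\{x\in I:\tau(x)>T\}=\nu(I)\,G_\ell(\lambda/\Delta)
+O\big(N^{-2}+\eps^{\frac12-\delta}\big).
\]
Summing over the $N$ intervals and the four sectors, whose angles add up to
$2\pi$, we obtain
\[
\PP^M_{\ell,\eps}(\lambda)=G_\ell(\lambda/\Delta)
+O\big(N^{-1}+N\eps^{\frac12-\delta}\big)
=G_\ell(\lambda/\Delta)+O\big(\eps^{\frac14-\delta}\big).
\]
This completes the proof of Theorems~\ref{T1} and \ref{T2}. \qed

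\end{document}
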